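\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tI}{\widetilde I}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\bd}{\overline d}
\newcommand{\eps}{\varepsilon}

\title{A factor of two in Erd\H os--S\'os for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
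\begin{abstract}
Mubayi and Verstra\"ete showed that more than $(t-1)n$ arcs force every
oriented $t$-edge tree in an $n$-vertex Eulerian digraph. It is shown here
that, for trees made mostly of long directed paths, arcs packed into short
digon-free cycles count twice towards this threshold. The resulting bound
is asymptotically sharp. In particular, an Eulerian oriented graph of
average degree $d$ has a directed path of length $(1-o(1))d$ if it
decomposes into cycles of length $o(d)$, or if it has $o(d^2)$ vertices.
For these graphs this proves a conjecture of Mubayi and Verstra\"ete
asymptotically, and raises their constant $\log 2$ to the optimal
constant~$1$. The conjecture remains open in general.
\end{abstract}
\maketitle

\section{AI Declaration Statement}
The proofs and the text of this paper were produced by an AI system and
have not been checked by a human. Results and ideas from earlier work are
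credited where they are used.

\section{Introduction}

A graph of average degree greater than $t-1$ contains a path with $t$
edges, by a theorem of Erd\H os and Gallai~\cite{EG}. It even contains
every tree with $t$ edges, as conjectured by Erd\H os and S\'os and proved
by GPT-6 Astra~\cite[Appendix~B.4]{AB}. Mubayi and Verstra\"ete~\cite{MV}
gave a directed version, with a proof also due to GPT-6 Astra. This paper
asks how far their threshold drops when the host has few opposite arcs.

Digraphs have no loops or repeated arcs, and cycles are directed. A
\emph{digon} is a pair of opposite arcs, and an arc in no digon is
\emph{single}. A digraph is \emph{oriented} if all its arcs are single. It
is \emph{Eulerian} if each vertex has equal indegree and outdegree; it may
be disconnected. We write $|G|$ for the number of arcs and $\bd=\bd(G)$
for the average degree of the underlying simple graph. Logarithms are
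natural.

\begin{theorem}[{\cite[Theorem~2.2]{MV}}]\label{thm:MV}
An Eulerian digraph with $n$ vertices and $m>(t-1)n$ arcs contains each
oriented tree with $t$ edges.
\end{theorem}

Riordan and Scott~\cite{RS} determined the extremal digraphs. Unless the
tree is a star, they are disjoint unions of complete digraphs, so they
consist entirely of digons. In an oriented host, Theorem~\ref{thm:MV}
gives a directed path of length only $\bd/2$, and twice as much is
expected.

\begin{conjecture}[{\cite[Conjecture~8.1]{MV}}]\label{conj}
A longest directed path in an Eulerian oriented graph has length at
least $\bd$.
\end{conjecture}

The best earlier bound known to us is $\bd\log2$, announced
in~\cite{MV}. We gain the full factor of two on arcs that can be packed
into short cycles. For $g\ge1$, let $m_g=m_g(G)$ be the largest number of
arcs covered by arc-disjoint cycles that have length at most $g$ and use
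only single arcs. Let $r_g$ be the number of single arcs left uncovered,
so that
\begin{equation}\label{eq:count}
 \bd n=m+m_g+r_g .
\end{equation}
Call a vertex of an oriented tree \emph{straight} if its indegree and
outdegree are both one.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $C$ with the following property. Let $T$ be an
oriented tree with $t$ edges, and let $W$ be a set of $s$ straight
vertices inducing at most $b$ components, where $b\ge1$. Suppose that
$g\ge1$ and $t\ge Cgb\log(2b)$. Then every Eulerian digraph with $n$
vertices and $m$ arcs satisfying
\begin{equation}\label{eq:threshold}
 m+m_g>(2t-s+\eps t)n
\end{equation}
contains $T$.
\end{theorem}

For an oriented host that decomposes into short cycles, the threshold for
$m/n$ thus falls from $t-1$ to about $t-s/2$. For directed paths we can
also credit the uncovered arcs.

\begin{theorem}\label{thm:path}
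For every $\eps>0$ there is $C$ such that, for all $g\ge1$, every Eulerian
digraph on $n$ vertices with $\bd\ge Cg$ has a directed path of length at
least
\[
 (1-\eps)\bd-(2-2\log2)\frac{r_g}{n}.
\]
\end{theorem}

In both theorems one can take $C=O(\eps^{-11})$ as $\eps\to0$, and $n$ is
unrestricted. When $n$ is subquadratic, no hypothesis on cycles is needed.

\begin{corollary}\label{cor:order}
For every $\eps>0$ there is $c>0$ such that, with $T,t,s,b$ as in
Theorem~\ref{thm:main}, every Eulerian digraph with
$n\le ct^2/(b\log(2b))$ and $\bd>2t-s+\eps t$ contains $T$. In particular,
an Eulerian digraph with $n=o(\bd^{\,2})$ has a directed path of length
$(1-o(1))\bd$.
\end{corollary}

Regular tournaments show that the constant one for directed paths is best
possible. More generally, the term $2t-s$ in~\eqref{eq:threshold} is sharp
for every $1\le s\le t-2$. Let $T$ be an antidirected path on $t-s$
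vertices followed by a directed path with $s$ inner vertices. Take sets
$V_0,\dots,V_3$ with $|V_0|=|V_2|=k$ and $|V_1|=|V_3|=N$, and all arcs from
$V_i$ to $V_{i+1}$, with indices modulo four. This oriented graph
decomposes into $4$-cycles. An antidirected path in it alternates between
two consecutive sets, so a copy of $T$ has at least
$\lfloor(t-s)/2\rfloor+\lfloor s/4\rfloor$ vertices in one of $V_0,V_2$.
If $k$ is one less than this number, there is no copy of $T$, while
$(m+m_4)/n\to4k\ge2t-s-9$ as $N\to\infty$.

The factor of two is known under minimum degree conditions.
Jackson~\cite{Jackson} found a directed path of length $2q$ in oriented
graphs with all indegrees and outdegrees at least $q$. Thomass\'e
conjectured that the outdegree condition suffices. This was proved
asymptotically by Ren, Xue and Yang~\cite{RXY}, and then
exactly~\cite{Th1,Th2}. These results do not give ours by passing to a
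subgraph: the example above has no subgraph of minimum outdegree greater
than $k\approx\bd/4$. For cycles, Bai and Wu~\cite{BW} proved a conjecture
of Bollob\'as and Scott~\cite{BS}, obtaining length $\Omega(m/n)$ in every
Eulerian digraph. In Section~\ref{sec:further} we combine one of their
ideas with Theorem~\ref{thm:path} to obtain the asymptotically optimal
length $(1-o(1))\bd$ when $n=o(\bd^{\,3/2})$.

\section{Proof for paths}\label{sec:paths}

We first restate the averaging of~\cite{MV} in terms of random sets. Let
$V$ be the vertex set, with $|V|=n$. Choose $p\in[0,1]$ uniformly, and put
each vertex in $R$ independently with probability $p$. Write $\E_p$ for
expectation given $p$, and abbreviate $S\cup\{u\}$ and $S\setminus\{u\}$
to $S+u$ and $S-u$. For $F:2^V\to\mathbb R$, put $\E F=\E F(R)$ and
$\partial_uF(p)=\E_p[F(R+u)-F(R-u)]$. Then
\begin{equation}\label{eq:cond}
 \E_p[F(R+u)-F(R)]=(1-p)\,\partial_uF(p),\qquad
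 \E_p[F(R)-F(R-u)]=p\,\partial_uF(p).
\end{equation}
Define the \emph{influences}
\[
 I_u^+(F)=\E[F(R+u)-F(R)],\qquad I_u^-(F)=\E[F(R)-F(R-u)],\qquad
 I_u=I_u^++I_u^- .
\]
They are linear in $F$, and nonnegative if $F$ is increasing. Integrating
the Margulis--Russo identity
$\frac{d}{dp}\E_pF=\sum_u\partial_uF(p)$ gives
\begin{equation}\label{eq:total}
 \sum_{u\in V}I_u(F)=F(V)-F(\varnothing).
\end{equation}
For a digraph $X$ on $V$, let $N_X(v)$ be the set of vertices joined to
$v$ in either direction. For a family $f=(f_v)_{v\in V}$ of functions, put
\[
 \cI_X(f)=\sum_{v\in V}\sum_{u\in N_X(v)}I_u(f_v).
\]
Both theorems come from the coefficient $1/2$ in the following statement,
which is proved in Section~\ref{sec:halving}.

\begin{proposition}[Halving]\label{prop:half}
For every $0<\delta<1$ there is $C_0=O(\delta^{-10})$ with the following
property. Let $b,K\ge1$ and $L\ge C_0Kb\log(2b)$. Let $H$ be an Eulerian
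oriented graph on $V$ with $|H|\le Ln$. For each $v$, let
$f_v,h_v:2^V\to[0,L]$ be increasing, and suppose that $h_v-f_v$ is a
difference of two increasing functions with values in $[0,b]$. Suppose
also that, for every arc $vw$ of $H$,
\begin{enumerate}
\item[(i)] $h_w(S-v)\le f_v(S+w)$ for all $S\subseteq V$, and
\item[(ii)] $I_w^+(f_v)\le K$ and $I_v^-(h_w)\le K$.
\end{enumerate}
Then
\[
 \sum_{vw\in H}\E(h_w-f_v)\le\tfrac12\,\cI_H(f)+\delta Ln .
\]
\end{proposition}

We will use condition (i) in the form
\begin{equation}\label{eq:arc}
 h_w(R)-f_v(R)\le\bigl[f_v(R+w)-f_v(R)\bigr]+\bigl[h_w(R)-h_w(R-v)\bigr].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $\ell$ be the length of a longest directed path in the digraph $G$. We
may assume that $\eps<1$ and $\ell<\bd$. Theorem~\ref{thm:MV} gives
$m\le\ell n$, so $\ell\ge\bd/2$. As in~\cite[Section~3]{MV}, let $f_v(S)$
be the length of a longest directed path from $v$ in $G[S+v]$. Put
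$h_v=f_v+1$. Prepending the arc $vw$ to a path from $w$ shows that (i)
holds for every arc of $G$.

\medskip\noindent\textbf{Short cycles.}
Put $\delta=\eps/5$ and $K=g/\delta$. By~\eqref{eq:total}, the sum of
$I_w^+(f_v)+I_v^-(h_w)$ over all arcs is at most $\ell n$, so at most
$\ell n/K$ arcs violate (ii). Take a family of cycles attaining $m_g$,
discard those containing such an arc, and let $H$ be the union of the
rest. Then $|H|\ge m_g-\delta\ell n$. For large $C$,
Proposition~\ref{prop:half} applies with $b=1$ and $L=\ell+1\le2\ell$,
and gives
\[
 \cI_H(f)\ge2|H|-4\delta\ell n.
\]

\medskip\noindent\textbf{The other arcs.}
Let $D$ consist of the arcs in digons, and let $J$ consist of the single
arcs outside $H$. Both are Eulerian, and $|J|\le r_g+\delta\ell n$.
Summing~\eqref{eq:arc} over an Eulerian subdigraph $X$ and
using~\eqref{eq:cond} gives, for each $p$,
\[
 |X|\le\sum_{vw\in X}\bigl((1-p)\,\partial_wf_v(p)+p\,\partial_vf_w(p)\bigr).
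\]
For $X=D$, integration over $p$ gives $\cI_D(f)\ge|D|$. For $X=J$, each
term $\partial_uf_v(p)$ has coefficient at most $\max\{p,1-p\}$, so
\[
 \cI_J(f)\ge|J|\int_0^1\frac{dp}{\max\{p,1-p\}}=(2\log2)|J|.
\]

The sets $N_D(v)$, $N_H(v)$ and $N_J(v)$ are disjoint, and
$\bd n=|D|+2|H|+2|J|$. Hence~\eqref{eq:total} gives
\[
 \ell n\ge\cI_D(f)+\cI_H(f)+\cI_J(f)
 \ge\bd n-(2-2\log2)r_g-5\delta\ell n .
\]
Since $5\delta\ell<\eps\bd$, the theorem follows.
\end{proof}

\section{The proof framework}

Inequality~\eqref{eq:arc} charges the influences $I^+$ at a vertex only to
its out-neighbours, and the influences $I^-$ only to its in-neighbours. We
show that, summed over all vertices, each kind of influence is divided
almost equally between out-neighbours and in-neighbours. Only half of it
is then spent.

There are two steps. The functions at the ends of a typical arc are close
in mean, and Lemma~\ref{lem:level} deduces that their influence vectors
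are close. Lemma~\ref{lem:sym} then shows that a typical vertex $u$ has
about the same influence on most of its neighbours. Since $u$ has as many
in-neighbours as out-neighbours, the equal division follows. The argument
needs each individual influence to be small, and short cycles are used
only to discard the arcs where this fails.

\section{Two inequalities for influence vectors}\label{sec:two}

Given $0<\eta<1/2$, write $\tE Y=\E[Y\ind_{\{\eta\le p\le1-\eta\}}]$, and
define $\tI_u^\pm$ by using $\tE$ in place of $\E$. The first lemma is a
variant of the level-one inequality for Boolean functions
(see~\cite{Talagrand}) and uses the usual truncation argument.

\begin{lemma}[Small mean]\label{lem:level}
Let $N\ge3$ satisfy $\eta N\ge\log N$, let $F:2^V\to[-L,L]$, and let
$B\subseteq V$ have at most $2N$ elements. For either choice of sign,
\[
 \sum_{u\in B}\bigl|\tI_u^\pm(F)\bigr|
 \le5\sqrt{\frac{N\log N}{\eta}}\;\tE|F|+\frac{4L}{N}.
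\]
\end{lemma}

\begin{proof}
Put $q=p$ for the sign $+$, and $q=1-p$ for the sign $-$. Since
$\E_p[F(R)(\ind_{\{u\in R\}}-p)]=p(1-p)\,\partial_uF(p)$,
equation~\eqref{eq:cond} shows that the sum to be bounded equals
$\tE[F(R)Z/q]$, where
\[
 Z=\sum_{u\in B}e_u\bigl(\ind_{\{u\in R\}}-p\bigr)
\]
for suitable fixed $e_u\in\{-1,1\}$. Fix $p\in[\eta,1-\eta]$. The summands
of $Z$ are independent, have mean zero and absolute value at most one, and
have total variance at most $2Nq$. Put $z=5\sqrt{Nq\log N}\le5Nq$. By
Bernstein's inequality, $|Z|>z$ with probability at most
\[
 2\exp\Bigl(-\frac{z^2}{4Nq+2z/3}\Bigr)\le2N^{-3}.
\]
If $|Z|\le z$, then $|Z|/q\le5\sqrt{N\log N/\eta}$. In all cases
$|F(R)Z|/q\le2LN/\eta\le2LN^2$. Adding the two contributions proves the
lemma.
\end{proof}

The second lemma is deterministic. All norms below are $\ell_1$-norms.

\begin{lemma}[Approximate symmetry]\label{lem:sym}
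Let $H$ be an Eulerian oriented graph on $V$, let $N>0$, and let
$0<\zeta\le1$. For each $v\in V$, let $a_v\in[0,1]^V$ have at most $N$
nonzero entries. Call an arc $vw$ \emph{far} if
$\|a_v-a_w\|>\zeta^3N/4$. If there are $k$ far arcs, then
\[
 \Bigl|\sum_{vw\in H}\bigl(a_v(w)-a_w(v)\bigr)\Bigr|\le5\zeta Nn+2k .
\]
\end{lemma}

\begin{proof}
Put $\rho=\zeta N$ and $d(v,w)=\|a_v-a_w\|$. We replace $a_v$ by an
average $c_v$ of nearby vectors, defined by
\[
 \nu_v(z)=a_v(z)\Bigl(1-\frac{d(v,z)}{\rho}\Bigr)_+,\qquad
 \mu_v=\frac{\nu_v}{\max\{\|\nu_v\|,\rho\}},\qquad
 c_v=\sum_{z\in V}\mu_v(z)\,a_z ,
\]
where $x_+=\max\{x,0\}$. As $\|\mu_v\|\le1$, we have $c_v\in[0,1]^V$. The
triangle inequality and $\|a_u\|\le N$ give
\[
 \|\nu_v-\nu_u\|\le d(v,u)+\frac{Nd(v,u)}{\rho}\le\frac{2d(v,u)}{\zeta},
 \qquad
 \|\mu_v-\mu_u\|\le\frac{2\|\nu_v-\nu_u\|}{\rho}\le\frac{4d(v,u)}{\zeta^2N}.
\]
Let $\Gamma_v$ be the set of neighbours joined to $v$ by an arc that is
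not far. For $u\in\Gamma_v$ we obtain $|c_v(u)-c_u(u)|\le\zeta$. Define
$y(u)=(c_u(u)-\zeta)_+$, which does not depend on $v$. For $u\in\Gamma_v$
we have $0\le y(u)\le c_v(u)\le y(u)+2\zeta$, and therefore
\begin{equation}\label{eq:y}
 |a_v(u)-y(u)|\le|a_v(u)-c_v(u)|+2\zeta\,\ind_{\{a_v(u)\ne0\}} .
\end{equation}

Next write
\[
 a_v-c_v=\bigl(1-\|\mu_v\|\bigr)a_v+\sum_z\mu_v(z)(a_v-a_z).
\]
The last sum has norm at most $\rho$, because $\mu_v(z)>0$ implies
$d(v,z)<\rho$. The first term vanishes unless $\|\nu_v\|<\rho$. In that
case $\sum_{u\in\Gamma_v}a_v(u)\le2\rho$, since $\nu_v(u)\ge a_v(u)/2$ for
$u\in\Gamma_v$. Together with~\eqref{eq:y}, this gives
\begin{equation}\label{eq:row}
 \sum_{u\in\Gamma_v}|a_v(u)-y(u)|\le3\rho+2\zeta N=5\zeta N .
\end{equation}

Since $H$ is Eulerian, $\sum_{vw\in H}(y(w)-y(v))=0$. The sum in the
statement therefore equals
\[
 \sum_{vw\in H}\Bigl(\bigl(a_v(w)-y(w)\bigr)-\bigl(a_w(v)-y(v)\bigr)\Bigr).
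\]
Each far arc contributes at most $2$ in absolute value. The other arcs
contribute at most $5\zeta Nn$ in total, by~\eqref{eq:row}.
\end{proof}

\section{The halving inequality}\label{sec:halving}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Put $\gamma=\delta/6$ and $\eta=\gamma/b$. For large $C_0$ we have
$b\le\gamma L$. The hypothesis on $h_v-f_v$ and~\eqref{eq:total} give
\begin{equation}\label{eq:ends}
 \sum_u\bigl|I_u^\pm(h_v-f_v)\bigr|\le2b,\qquad
 \sum_u\bigl|\tI_u^\pm(h_v-f_v)\bigr|\le2b .
\end{equation}

\medskip\noindent\textbf{Adjacent functions are close.}
Since $H$ is Eulerian, $\sum_{vw\in H}(h_w-f_v)=\sum_{vw\in H}(h_v-f_v)$,
and this function is at most $b|H|$ everywhere. The event
$p\notin[\eta,1-\eta]$ has probability $2\eta$, so
\begin{equation}\label{eq:cut}
 \sum_{vw\in H}\E(h_w-f_v)\le\Lambda+2\gamma Ln,
 \qquad\text{where}\quad\Lambda=\sum_{vw\in H}\tE(h_w-f_v).
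\end{equation}
We may assume that $\Lambda\ge0$, as otherwise we are done. Define
nonnegative matrices
\[
 P_{vu}=\tI_u^+(f_v),\qquad Q_{vu}=\tI_u^-(h_v).
\]
Their row sums are at most $L$. The right side of~\eqref{eq:arc} is
nonnegative, so
\begin{equation}\label{eq:Lambda}
 \Lambda\le\sum_{vw\in H}\tE(h_w-f_v)_+
 \le\sum_{vw\in H}(P_{vw}+Q_{wv})\le2Ln .
\end{equation}
Put $\omega_{vw}=\tE|h_w-f_v|$. Using $|x|=2x_+-x$ and $\Lambda\ge0$, we
get
\begin{equation}\label{eq:omega}
 \sum_{vw\in H}\omega_{vw}\le4Ln .
\end{equation}

\medskip\noindent\textbf{Small influences divide equally.}
We claim that, for $M\in\{P,Q\}$,
\begin{equation}\label{eq:skew}
 \Bigl|\sum_{vw\in H}\bigl(\min\{M_{vw},K\}-\min\{M_{wv},K\}\bigr)\Bigr|
 \le3\gamma Ln .
\end{equation}
For $j\ge0$, put
\[
 \sigma_j=2^{-j}K,\qquad N_j=\frac{L}{\sigma_j},\qquad
 \zeta_j=\Bigl(\frac{\log N_j}{\eta N_j}\Bigr)^{1/8}.
\]
We have $N_0\ge C_0b\log(2b)\ge3$. Hence
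$\zeta_0^8=O(\log C_0/(\gamma C_0))$ and
$\zeta_j^8\le(j+1)2^{-j}\zeta_0^8$. We can therefore choose
$C_0=O(\gamma^{-10})$ so that
\begin{equation}\label{eq:zeta}
 205\sum_{j\ge1}\zeta_j\le\gamma .
\end{equation}
For $x\ge0$ we have
\[
 \min\{x,K\}=\sum_{j\ge1}\sigma_j\beta_j(x),\qquad\text{where}\quad
 \beta_j(x)=\min\bigl\{1,(x/\sigma_j-1)_+\bigr\}.
\]
We bound the contribution of each $j$ to~\eqref{eq:skew}. It is at most
$\sigma_j|H|$ in absolute value, so the indices with $\sigma_j\le\gamma$
contribute at most $2\gamma Ln$ together.

Now fix $j\ge1$ with $\sigma_j>\gamma$, and drop the subscript $j$. Let
$a_v(u)=\beta(M_{vu})$. A nonzero entry requires $M_{vu}>\sigma$, so $a_v$
has at most $N$ nonzero entries. For an arc $vw$, let $B$ be the union of
the supports of $a_v$ and $a_w$. Observe that
\[
 P_{vu}-P_{wu}=\tI_u^+(f_v-h_w)+\tI_u^+(h_w-f_w),\qquad
 Q_{vu}-Q_{wu}=\tI_u^-(f_v-h_w)+\tI_u^-(h_v-f_v).
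\]
Lemma~\ref{lem:level} applies to $f_v-h_w$ because $\zeta\le1$.
With~\eqref{eq:ends}, it gives
\[
 \sigma\|a_v-a_w\|\le\sum_{u\in B}|M_{vu}-M_{wu}|
 \le5N\zeta^4\omega_{vw}+\frac{4L}{N}+2b
 \le5N\zeta^4\omega_{vw}+6L\zeta^8 .
\]
The last step uses $b=\gamma/\eta<\sigma/\eta=L/(\eta N)\le L\zeta^8$. If
$vw$ is far in the sense of Lemma~\ref{lem:sym}, the left side exceeds
$\zeta^3L/4$. Since $6\zeta^5\le1/20$ by~\eqref{eq:zeta}, this forces
\[
 \omega_{vw}>\frac{L}{25N\zeta}.
\]
By~\eqref{eq:omega}, there are at most $100\zeta Nn$ far arcs.
Lemma~\ref{lem:sym} now bounds the contribution of $j$ by
$205\zeta\sigma Nn=205\zeta Ln$. Summing over $j$ and
using~\eqref{eq:zeta} proves~\eqref{eq:skew}.

\medskip\noindent\textbf{Conclusion.}
By (ii), $P_{vw}\le K$ and $Q_{wv}\le K$ for every arc $vw$.
Thus~\eqref{eq:Lambda}, \eqref{eq:skew} and~\eqref{eq:ends} give
\begin{align*}
 \Lambda
 &\le\frac12\sum_{vw\in H}(P_{vw}+P_{wv}+Q_{vw}+Q_{wv})+3\gamma Ln\\
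 &\le\frac12\sum_v\sum_{u\in N_H(v)}\bigl(I_u^+(f_v)+I_u^-(h_v)\bigr)+3\gamma Ln
 \le\frac12\,\cI_H(f)+bn+3\gamma Ln .
\end{align*}
The proposition follows from~\eqref{eq:cut} and $b\le\gamma L$.
\end{proof}

\section{Gluing and the proof for trees}\label{sec:trees}

For $U\subseteq V$, the size of $R\cap U$ is uniform on $\{0,\dots,|U|\}$.
So $R\cap U$ is distributed as a uniformly chosen prefix of a random
permutation of $U$. The prefix gluing lemma of Mubayi and Verstra\"ete
therefore has the following special case.

\begin{lemma}[{\cite[Lemma~5.2]{MV}}]\label{lem:glue}
Let $\cA,\cB\subseteq2^U$ be increasing families, and let $\cC$ consist of
the sets containing a disjoint pair $A\in\cA$, $B\in\cB$. Then
\[
 \Prob(R\cap U\notin\cC)\le\Prob(R\cap U\notin\cA)+\Prob(R\cap U\notin\cB).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be an Eulerian digraph with no copy of $T$. Then $m\le tn$ by
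Theorem~\ref{thm:MV}. Assume $\eps<1$, and put $\delta=\eps/10$ and
$K=g/\delta$. For large $C$ we have $t\ge C_0Kb\log(2b)$ and
$b\le\delta t$.

Root $T$ at a leaf. Below, $z$ ranges over the $t$ vertices other than the
root, $z^*$ is the parent of $z$, and $y$ ranges over the children of $z$.
Let $T_z$ be the subtree formed by $z^*$, $z$ and the descendants of $z$.
Let $\phi_{z,v}(S)$ be $1$ if $T_z$ embeds in $G[S+v]$ with
$z^*\mapsto v$, and $0$ otherwise. These functions are increasing. Write
$\phi_z=(\phi_{z,v})_{v\in V}$.

\medskip\noindent\textbf{The loss at a tree vertex.}
For an Eulerian subdigraph $X$ of $G$, put
\[
 D_z(X)=\sum_vd_X^+(v)\bigl(1-\E\phi_{z,v}\bigr),\qquad
 \lambda_z(X)=D_z(X)-\sum_yD_y(X).
\]
If $z$ is the neighbour of the root, then $T_z=T$ and $D_z(X)=|X|$. Hence
\begin{equation}\label{eq:telescope}
 |X|=\sum_z\lambda_z(X).
\end{equation}

Call $(v,w)$ a \emph{$z$-pair} if the map $z^*\mapsto v$, $z\mapsto w$
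sends the edge between $z^*$ and $z$ to an arc of $X$. Fix such a pair.
Let $U=V\setminus\{v,w\}$ and
$\cA_y=\{S\subseteq U:\phi_{y,w}(S)=1\}$. If $R\cap U$ contains pairwise
disjoint members of the families $\cA_y$, one from each, then the
corresponding embeddings combine to give $\phi_{z,v}(R+w)=1$. Repeated use
of Lemma~\ref{lem:glue} yields
\[
 1-\E\phi_{z,v}(R+w)\le\sum_y\bigl(1-\E\phi_{y,w}(R-v)\bigr).
\]
When $z$ is a leaf, both sides are zero. As $X$ is Eulerian, each vertex
$v$ occurs $d_X^+(v)$ times in each coordinate of the $z$-pairs. Summing
over these pairs gives
\begin{equation}\label{eq:loss}
 \lambda_z(X)\le\sum_{z\text{-pairs }(v,w)}
 \Bigl(I_w^+(\phi_{z,v})+\sum_yI_v^-(\phi_{y,w})\Bigr).
\end{equation}
As $z$ varies, each term $I_u^\pm(\phi_{x,v})$ appears at most once on the
right, and only when $u\in N_X(v)$. At most $b$ vertices of $W$ have their
parent outside $W$, and $\cI_X(\phi_z)\le n$ for every $z$. Consequently,
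\begin{equation}\label{eq:general}
 |X|\le\sum_z\cI_X(\phi_z),\qquad
 \sum_{z\notin W}\lambda_z(X)\le\sum_{z\notin W}\cI_X(\phi_z)+bn .
\end{equation}

\medskip\noindent\textbf{The loss at straight vertices.}
Each $z\in W$ has a unique child $z'$. Let $W^+$ consist of those $z\in W$
with $z^*\to z$, and let $W^-=W\setminus W^+$. Every component of $T[W]$
lies within one of these two sets. Define
\[
 f_v=\sum_{z\in W^+}\phi_{z,v},\qquad h_v=\sum_{z\in W^+}\phi_{z',v}.
\]
These functions are increasing, with values in $[0,t]$. Their difference
telescopes along each component, so $h_v-f_v$ is a difference of two
increasing functions with values in $[0,b]$. For each arc $vw$ of $G$ and
each $z\in W^+$ we have $\phi_{z',w}(S-v)\le\phi_{z,v}(S+w)$, which gives
condition (i). The functions defined in the same way from $W^-$ have the
same properties in the reverse of $G$.

By~\eqref{eq:total}, at most $4tn/K$ arcs violate (ii) for $W^+$ or, after
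reversal, for $W^-$. From a family of cycles attaining $m_g$, discard
those containing such an arc, and let $H$ be the union of the rest. Then
$|H|\ge m_g-4\delta tn$. Since $H$ is Eulerian,
\[
 \sum_{z\in W^+}\lambda_z(H)=\sum_vd_H^+(v)\,\E(h_v-f_v)
 =\sum_{vw\in H}\E(h_w-f_v).
\]
Apply Proposition~\ref{prop:half} with $L=t$, to $H$ for $W^+$ and to the
reverse of $H$ for $W^-$. Adding the results gives
\begin{equation}\label{eq:straight}
 \sum_{z\in W}\lambda_z(H)\le\frac12\sum_{z\in W}\cI_H(\phi_z)+2\delta tn .
\end{equation}

\medskip\noindent\textbf{Adding the losses.}
Let $H'$ be the Eulerian digraph formed by the arcs of $G$ outside $H$.
The arcs of $H$ are single, so $N_H(v)$ and $N_{H'}(v)$ are disjoint, and
$\cI_H(\phi_z)+\cI_{H'}(\phi_z)\le n$ for each $z$.
By~\eqref{eq:telescope}, \eqref{eq:general} and~\eqref{eq:straight},
\begin{align*}
 m+|H|=|H'|+2|H|
 &\le\sum_z\cI_{H'}(\phi_z)+2\sum_{z\notin W}\cI_H(\phi_z)
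   +\sum_{z\in W}\cI_H(\phi_z)+2bn+4\delta tn\\
 &\le2(t-s)n+sn+6\delta tn .
\end{align*}
Thus $m+m_g\le(2t-s+\eps t)n$, and~\eqref{eq:threshold} fails.
\end{proof}

\section{Further consequences and questions}\label{sec:further}

\subsection{Hosts of subquadratic order}

Huang, Ma, Shapira, Sudakov and Yuster~\cite{HMSSY} proved that an
Eulerian digraph with $n$ vertices and $m>0$ arcs has a cycle of length at
most $6n^2/m$. The single arcs left uncovered by a family attaining $m_g$
form an Eulerian digraph with no cycle of length at most $g$. Hence
\begin{equation}\label{eq:girth}
 r_g\le6n^2/g .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Take $C\ge1$ from Theorem~\ref{thm:main} for $\eps/2$, where we may assume
$\eps<1$. Put $c=\eps/(12C)$ and $g=t/(Cb\log(2b))$. The hypotheses give
$t<\bd<n\le\eps gt/12$. So $g\ge1$, and $r_g\le\eps tn/2$
by~\eqref{eq:girth}. Now~\eqref{eq:count} gives
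$m+m_g>(2t-s+\eps t/2)n$, and Theorem~\ref{thm:main} applies. For directed
paths take $s=t-1$ and $b=1$.
\end{proof}

\subsection{Long cycles}

If the cycles in the packing are somewhat shorter, the path can be closed.

\begin{theorem}\label{thm:cycle}
For every $\eps>0$ there is $C$ such that, for all $g\ge2$, every Eulerian
digraph on $n$ vertices with $\bd\ge Cg^2$ has a cycle of length at least
$(1-\eps)\bd-2r_g/n$. In particular, if $n=o(\bd^{\,3/2})$, then there is
a cycle of length $(1-o(1))\bd$.
\end{theorem}

\begin{proof}
We use the random distances of Bai and Wu~\cite[Lemma~3.1]{BW} with a
biased sample. Each component of the digraph $G$ is strongly connected;
fix a root in each. Put $q=\sqrt{n/m}<1$, and let $B$ contain each vertex
independently with probability $1-q$. Let $\alpha(v)$ be the least number
of vertices of $B-v$ on a directed path from the root to $v$. Define
$\beta(v)$ in the same way using paths from $v$ to the root. Call an arc
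$uv$ \emph{bad} if $\alpha(v)>\alpha(u)$ or $\beta(u)>\beta(v)$.

Fix $v$, and suppose that $\alpha(v)>\alpha(u)$ for an arc $uv$. Then
$u\in B$, and replacing $B$ by $B'=B-u$ lowers $\alpha(v)$. So every path
attaining $\alpha(v)$ for $B'$ passes through $u$, and a shortest such
path ends with the arc $uv$. Thus $B'$ determines $u$. The probability of
$B$ is $(1-q)/q$ times that of $B'$, so the expected number of such arcs
into $v$ is at most $1/q$. By symmetry, the expected number of bad arcs is
at most $2n/q$.

Take all digons together with a family of cycles attaining $m_g$. Discard
each of these cycles that has a bad arc or a vertex outside $B$, and let
$G_1$ be the spanning subdigraph formed by the rest. The expected number
of discarded arcs is at most $2gn/q+qgm\le3gn\sqrt{\bd}$. So, for large
$C$, some choice of $B$ gives
\[
 \bd(G_1)\ge\bd-\frac{2r_g}{n}-6g\sqrt{\bd}
 \ge\Bigl(1-\frac\eps2\Bigr)\bd-\frac{2r_g}{n}.
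\]
We may assume that the bound in the theorem is positive, so
$\bd(G_1)\ge\eps\bd/2$. Since $r_g(G_1)=0$, Theorem~\ref{thm:path} gives a
directed path $P$ in $G_1$ of length at least
$(1-\eps/2)\bd(G_1)\ge(1-\eps)\bd-2r_g/n$.

Both $\alpha$ and $\beta$ are constant on a cycle with no bad arc, and
hence on $P$. Let $P$ run from $x$ to $y$. A path attaining $\alpha(x)$
contains no other vertex $z$ of $P$, since $z\in B$ would give
$\alpha(x)\ge\alpha(z)+1$. Likewise, a path attaining $\beta(y)$ meets $P$
only in $y$. Together they contain a path from $y$ to $x$ that closes $P$
to a cycle.

For the last assertion, choose $g\ge2$ with $n/\bd=o(g)$ and
$g=o(\bd^{\,1/2})$, and use~\eqref{eq:girth}.
\end{proof}

\subsection{What remains of the conjecture}

We have not proved Conjecture~\ref{conj}. Our bounds carry an error term,
and they gain the full factor of two only on cycles of length $o(\bd)$. By
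Theorem~\ref{thm:path}, a graph of large average degree that violates the
conjecture by a constant factor has a constant proportion of its arcs in
an Eulerian subgraph of girth $\Omega(\bd)$.

Eulerian oriented graphs with such large girth exist and can be nearly
extremal. Let $k\ge3$. Take sets $V_0,\dots,V_k$ with $|V_0|=r$,
$|V_1|=|V_k|=ra^2$, and $|V_i|=ra$ otherwise. Between cyclically
consecutive sets place a biregular bipartite graph with $r^2a^2$ edges,
directed forwards. The result is Eulerian, its cycle lengths are multiples
of $k+1$, and $\bd\to r(k+1)$ as $a\to\infty$. A directed path meets $V_0$
at most $r$ times, so its length is less than $(r+1)(k+1)$. For bounded
$r$, a few vertices carry almost all the influence, and
Lemma~\ref{lem:level} gives no saving. Handling such vertices is the
remaining step towards the asymptotic form of Conjecture~\ref{conj}.

\begin{thebibliography}{99}

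\bibitem{AB} T.~Adamczewski and T.~F.~Bloom,
\emph{FrontierMath Erd\H os}, arXiv:2609.25050 (2026).

\bibitem{BW} H.~Bai and X.~Wu,
\emph{A proof of the Bollob\'as--Scott conjecture on heavy cycles},
arXiv:2612.21974 (2026).

\bibitem{BS} B.~Bollob\'as and A.~D.~Scott,
\emph{A proof of a conjecture of Bondy concerning paths in weighted
digraphs}, J. Combin. Theory Ser. B \textbf{66} (1996), 283--292.

\bibitem{EG} P.~Erd\H os and T.~Gallai,
\emph{On maximal paths and circuits of graphs},
Acta Math. Acad. Sci. Hungar. \textbf{10} (1959), 337--356.

\bibitem{HMSSY} H.~Huang, J.~Ma, A.~Shapira, B.~Sudakov and R.~Yuster,
\emph{Large feedback arc sets, high minimum degree subgraphs, and long
cycles in Eulerian digraphs}, Combin. Probab. Comput. \textbf{22} (2013),
859--873.

\bibitem{Jackson} B.~Jackson,
\emph{Long paths and cycles in oriented graphs},
J. Graph Theory \textbf{5} (1981), 145--157.

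\bibitem{MV} D.~Mubayi and J.~Verstra\"ete,
\emph{Erd\H os--S\'os for digraphs}, arXiv:2609.10987 (2026).

\bibitem{RXY} X.~Ren, Y.~Xue and A.~Yang,
\emph{An asymptotic form of Thomass\'e's directed path conjecture},
arXiv:2611.29486 (2026).

\bibitem{RS} O.~Riordan and A.~Scott,
\emph{A short proof of the Erd\H os--S\'os Conjecture},
arXiv:2609.15893 (2026).

\bibitem{Talagrand} M.~Talagrand,
\emph{How much are increasing sets positively correlated?},
Combinatorica \textbf{16} (1996), 243--258.

\bibitem{Th1} \emph{An elementary proof of Thomass\'e's directed path
conjecture}, arXiv:2612.09406 (2026).

\bibitem{Th2} \emph{A proof of Thomass\'e's conjecture on long directed
paths}, arXiv:2612.21328 (2026).

\end{thebibliography}
\end{document}
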